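\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{ex}{Example}[section]
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\W}{\mathbb W}
\newcommand{\D}{\mathbb D}
\newcommand{\cB}{\mathcal B}
\newcommand{\cK}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cC}{\mathcal C}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sech}{sech}

\begin{document}
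\title{LDP for tensor forms beyond the mean-field regime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a large deviation principle (LDP) for tensor forms of i.i.d.\ colors without assuming convergence in cut norm. The limiting tensor can be a singular measure, and it can contain short-range interactions for which the mean-field formula is false. The rate function is a variational problem over laws that factor along finite blocks. The structural hypothesis is a tensor version of hyperfiniteness. For nonnegative tensors and for signed matrices this hypothesis is also necessary, already for the Ising free energy at one temperature. The result contains the LDP of Malekian, Bhattacharya, Deb and Mukherjee, and it applies to arithmetic patterns, hypercubes and sub-hypergraph counts. Assuming only that the cut norms are bounded, we also show that every subsequential rate function has a variational formula, in which the cost is a Kolmogorov--Sinai entropy along a random cycle.
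\end{abstract}
\maketitle

\section{Introduction}

Fix integers $c,v\ge2$, a probability measure $\mu$ with full support on $[c]=\{1,\dots,c\}$, and a function $\phi:[c]^v\to\R$. Let $X_1,\dots,X_n$ be independent with law $\mu$. Let $Q_n:[n]^v\to\R$ be invariant under permutations of its arguments, and zero whenever two arguments coincide. All tensors $Q_n$ below have these two properties. Our subject is the tensor form and its free energy,
\[
N_n({\bf X}):=\frac1{n^v}\sum_{i_1,\dots,i_v=1}^nQ_n(i_1,\dots,i_v)\phi(X_{i_1},\dots,X_{i_v}),\qquad
Z_n(\beta):=\frac1n\log\E e^{n\beta N_n({\bf X})}.
\]
Write $W_{Q_n}$ for the step function on $[0,1]^v$ associated with $Q_n$, and put $\|W\|_{\square^*}:=\sup_{S\subseteq[0,1]}|\int_{S^v}W|$. Malekian, Bhattacharya, Deb and Mukherjee \cite[Theorem 2.2]{MBDM} proved that if
\begin{equation}\label{eq:cut}
\|W_{Q_n}-W\|_{\square^*}\to0\quad\text{for some symmetric }W\in L^1([0,1]^v),
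\end{equation}
then $N_n$ satisfies an LDP with speed $n$ and good rate function
\begin{equation}\label{eq:old}
J_W(t)=\inf\Big\{\int_0^1D(f(u)|\mu)\,du:\ \int_{[0,1]^v}W(u)\sum_{r\in[c]^v}\phi(r)\prod_{a=1}^vf_{r_a}(u_a)\,du=t\Big\},
\end{equation}
and $Z_n(\beta)\to\sup_t\{\beta t-J_W(t)\}$. Here $D$ is relative entropy, and $f$ ranges over measurable maps from $[0,1]$ to laws on $[c]$. This followed related results for graphs \cite{BCCZ} and for tensors built from a matrix \cite{BDM}.

Formula \eqref{eq:old} is a mean-field formula: it optimizes over product measures. Without \eqref{eq:cut}, the theory of nonlinear large deviations \cite{CD,Eldan,Austin,Augeri} gives sufficient conditions for product measures to be nearly optimal; see also \cite{BM} for matrices and \cite{MSW} for cubic tensors. These conditions lead to variational problems that depend on $n$, rather than to a limiting rate function. The following examples show two ways in which natural tensors escape \eqref{eq:cut}.

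\begin{ex}[Singular limits]\label{ex:ap}
Let $n=p^m$ with $p$ a fixed prime, and let $Q_n$ count $v$-term arithmetic progressions in $\Z/n\Z$, where $v\ge3$, scaled to have total mass one. Sort the entries by their residues modulo $p^j$. All the mass then lies in $p^{2j}$ product sets of total volume $p^{-j(v-2)}$. As $j$ is arbitrary, \eqref{eq:cut} fails under every labeling of the vertices.
\end{ex}

\begin{ex}[Short-range interactions]
For uniform signs $X_i$ on a cycle and $N_n=n^{-1}\sum_iX_iX_{i+1}$, we have $Z_n(\beta)\to\log\cosh\beta$. Optimizing over product measures gives $0$ when $|\beta|\le1/2$. So the mean-field approximation itself is false here.
\end{ex}

\begin{ex}[Both at once]\label{ex:mixed}
The number of monochromatic patterns $(x,x+1,x+y,x+2y)$ in $\Z/p^m\Z$ has both features. The two kinds of interaction occur inside the same hyperedge, so they cannot be treated separately.
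\end{ex}

\paragraph{\textbf{Main Contributions}}
\begin{itemize}
\item[(i)] Theorem \ref{thm:main} gives an LDP and a limiting free energy for \emph{hyperfinite} tensor sequences. It contains \cite[Theorem 2.2]{MBDM} and covers all three examples. For sequences bounded in $L^1$, its convergence hypothesis always holds along a subsequence (Proposition \ref{prop:scope}).
\item[(ii)] Hyperfiniteness is necessary for this formula when $Q_n\ge0$ or $v=2$ (Theorem \ref{thm:main}(iii)). For signed tensors of any order, it is necessary once the law of $X_i$ may depend on $i$ (Proposition \ref{prop:iff}).
\item[(iii)] We verify the hypotheses for arithmetic patterns, hypercubes and sub-hypergraph counts in dense random hypergraphs (Propositions \ref{prop:arith} and \ref{prop:cube}).
\item[(iv)] Theorem \ref{thm:all} drops every structural assumption. It identifies the subsequential rate functions of all sequences with bounded cut norm.
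\end{itemize}

\section{Main Results}

Throughout, $n$ may run through any infinite set of integers. For $g_1,\dots,g_v\in\R^n$ put
\[
A_n(g_1,\dots,g_v):=\frac1{n^v}\sum_{i_1,\dots,i_v}Q_n(i_1,\dots,i_v)\prod_{a=1}^vg_a(i_a).
\]
For any multilinear form $A$, and in particular for a matrix, $\|A\|$ is the supremum of $|A|$ over arguments in $[-1,1]^n$. By \cite[Lemma 2.1]{MBDM}, every symmetric $W\in L^1([0,1]^v)$ satisfies
\begin{equation}\label{eq:norms}
\|W\|_{\square^*}\le\sup_{|g_a|\le1}\Big|\int W(u)\prod_ag_a(u_a)\,du\Big|\le C_v\|W\|_{\square^*}.
\end{equation}
In particular $\|A_n\|$ is comparable to $\|W_{Q_n}\|_{\square^*}$.

\begin{defn}[Stability]
Let $\kappa_n(\delta)$ be the supremum of $|A_n(g_1,\dots,g_v)|$ over $g_a\in[-1,1]^n$ such that $g_1$ has at most $\delta n$ nonzero entries. We call $\{Q_n\}$ \emph{stable} if $\lim_{\delta\downarrow0}\limsup_n\kappa_n(\delta)=0$.
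\end{defn}

Under stability, changing $o(n)$ colors changes $N_n$ by $o(1)$. Splitting $g_1$ into pieces of small support shows that $\sup_n\|A_n\|<\infty$. For $Q_n\ge0$, stability is uniform integrability of the normalized degrees.

\begin{defn}[Hyperfiniteness]
For a partition $\cB$ of $[n]$, write $i\sim j$ if $i$ and $j$ lie in the same block. With $e_1,\dots,e_n$ the standard basis, set
\[
\rho_n(\cB):=\sup_{g_3,\dots,g_v\in[-1,1]^n}\ \sum_{i=1}^n\Big(\sum_{j\not\sim i}A_n(e_i,e_j,g_3,\dots,g_v)^2\Big)^{1/2}.
\]
We call $\{Q_n\}$ \emph{hyperfinite} if for every $\eps>0$ there is $b$ such that, for all large $n$, some partition with blocks of size at most $b$ has $\rho_n(\cB)\le\eps$.

A \emph{tower} is a family of partitions $\cB_{n,k}$ of $[n]$, $k\ge1$, such that $\cB_{n,k}$ refines $\cB_{n,k+1}$ and has blocks of size at most some $b_k$ independent of $n$. We will consider towers with
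\begin{equation}\label{eq:H}
\lim_{k\to\infty}\limsup_{n\to\infty}\rho_n(\cB_{n,k})=0.
\end{equation}
\end{defn}

If $Q_n\ge0$, the supremum in $\rho_n$ is attained at $g_3=\dots=g_v=\one$, so $\rho_n$ depends only on the pair codegrees. If $Q_n$ is $n$ times the adjacency matrix of a bounded degree graph, we recover Elek's hyperfiniteness \cite{Elek}. In general, interactions between different blocks need not be small in total. They need only be spread out.

\begin{defn}[Block hypergraphon]
A \emph{block hypergraphon} is a tuple $\W=(\Omega,\lambda,(\sim_k)_{k\ge1},M)$ with the following components. The pair $(\Omega,\lambda)$ is a standard Borel probability space. The $\sim_k$ are increasing Borel equivalence relations, and for each $k$ the classes $[\omega]_k$ have bounded size. Finally, $M$ is a finite symmetric signed measure on $\Omega^v$, carried by tuples with distinct entries.

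A \emph{labeling} is a Borel map $\sigma:\Omega\to[q]$. At level $k$, the \emph{type} of $\omega$ consists of $\sigma(\omega)$ and the multiset of labels on $[\omega]_k$. The \emph{pattern} of $(\omega_1,\dots,\omega_v)$ is the partition of $[v]$ induced by $\sim_k$. The \emph{quotient} of $\sigma$ is the finite vector that records the law of the type under $\lambda$, and the image of $M$ under the map sending a tuple to its $v$ types and its pattern. Let $\cS_{k,q}(\W)$ be the set of these quotients.

A tensor with a tower gives a block hypergraphon $\W_n$ on $[n]$, with uniform $\lambda$, with the blocks of $\cB_{n,k}$ as classes, and with $M_n(\{i\})=n^{-v}Q_n(i)$. We write $\W_n\to\W$ if the Hausdorff distance between $\cS_{k,q}(\W_n)$ and $\cS_{k,q}(\W)$ tends to $0$ for all $k,q$.
\end{defn}

When all classes are singletons, this is a version of quotient convergence \cite{BCCZ}, with measures as limits as in \cite{KLS}. Some further information is needed in general, since quotient convergence alone does not imply convergence of free energies \cite{BCG}.

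\begin{defn}[Profiles]
A \emph{profile} $\nu$ of level $k$ assigns to each $\sim_k$-class $B$, in a Borel way, a law $\nu_B$ on $[c]^B$. Given $\omega_1,\dots,\omega_v$, color their classes independently according to these laws, and let $Y_{\omega_a}$ be the color of $\omega_a$. Set
\[
G_{\W,\phi}(\nu):=\int\E\,\phi(Y_{\omega_1},\dots,Y_{\omega_v})\,dM,\qquad
\Ent(\nu):=\int\frac{D(\nu_{[\omega]_k}\,|\,\mu^{\otimes[\omega]_k})}{|[\omega]_k|}\,d\lambda(\omega).
\]
\end{defn}

For the Borel requirement, list each class in increasing order with respect to a Borel linear order on $\Omega$. Infima and suprema over $\nu$ run over profiles of all levels.

\begin{thm}\label{thm:main}
Let $\{Q_n\}$ be stable, and fix a tower for which $\W_n\to\W$.
\begin{itemize}
\item[(i)] If \eqref{eq:H} holds, then for all $c,\mu,\phi$, the form $N_n$ satisfies an LDP with speed $n$ and the good rate function
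\[
J_\W(t):=\lim_{\eps\downarrow0}\ \inf\{\Ent(\nu):\ |G_{\W,\phi}(\nu)-t|<\eps\}.
\]
\item[(ii)] If \eqref{eq:H} holds, then for all $c,\mu,\phi$ and $\beta\in\R$,
\begin{equation}\label{eq:free}
\lim_{n\to\infty}Z_n(\beta)=\sup_\nu\{\beta G_{\W,\phi}(\nu)-\Ent(\nu)\}.
\end{equation}
\item[(iii)] Conversely, suppose that $Q_n\ge0$ or $v=2$. If \eqref{eq:free} holds for a single $\beta\ne0$, with $\mu$ uniform on $\{-1,1\}$ and $\phi(x)=x_1x_2$, then \eqref{eq:H} holds.
\end{itemize}
\end{thm}

The next proposition describes the reach of the hypotheses.

\begin{prop}\label{prop:scope}
\leavevmode
\begin{itemize}
\item[(i)] If \eqref{eq:cut} holds, then $\{Q_n\}$ is stable, the tower of singletons satisfies \eqref{eq:H}, and $\W_n\to\W$, where $\Omega=[0,1]$, $\lambda$ is Lebesgue measure, all classes are singletons, and $dM=W\,du$. Moreover $J_\W=J_W$, and the supremum in \eqref{eq:free} is attained.
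\item[(ii)] A sequence is hyperfinite if and only if some tower satisfies \eqref{eq:H}.
\item[(iii)] If $\sup_n\|W_{Q_n}\|_1<\infty$, then for any tower, $\W_n$ converges to a block hypergraphon along a subsequence.
\end{itemize}
\end{prop}

The $L^1$ bound in (iii) is automatic for stable nonnegative tensors. The condition on $\rho_n$ also has an exact meaning that does not refer to any limit object. Given partitions $\cB_n$ and a product law $\boldsymbol\mu_n=\bigotimes_i\mu_{n,i}$ on $[c]^n$, not necessarily of full support, put
\[
\Delta_n:=\frac1n\log\E_{\boldsymbol\mu_n}e^{nN_n}-\max_{\nu}\Big\{\E_\nu N_n-\frac1nD(\nu|\boldsymbol\mu_n)\Big\}\ge0,
\]
where $\nu$ ranges over laws under which the blocks of $\cB_n$ are independent.

\begin{prop}\label{prop:iff}
Let $\{Q_n\}$ be stable and let $\cB_n$ be arbitrary partitions. The following are equivalent.
\begin{itemize}
\item[(a)] $\rho_n(\cB_n)\to0$.
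\item[(b)] $\Delta_n\to0$ for all $c$, $\phi$ and $\{\boldsymbol\mu_n\}$.
\end{itemize}
If $Q_n\ge0$ or $v=2$, they are also equivalent to:
\begin{itemize}
\item[(c)] $\Delta_n\to0$ for uniform signs and $\phi(x)=\beta x_1x_2$, for one $\beta\ne0$.
\end{itemize}
\end{prop}

\begin{remark}[Comparison with literature]
Suppose the blocks are singletons and $Q_n\ge0$ has bounded normalized degrees. Then (a) reads $\operatorname{tr}\mathcal R^2=o(n)$, where $\mathcal R_{ij}=nA_n(e_i,e_j,\one,\dots,\one)$. For $v=2$ this is the condition of Basak and Mukherjee \cite{BM}. For $v=3$, the sufficient condition in \cite[Theorem 1.10]{MSW}, which also allows continuous spins, implies $\operatorname{tr}\mathcal R^2=o(n/\log n)$. The idea of treating short-range forces exactly and long-range forces by mean field goes back to Lebowitz and Penrose \cite{LP}. Theorem \ref{thm:main} requires no underlying geometry, and Proposition \ref{prop:iff} determines when the idea works. Outside the setting of \eqref{eq:cut}, we do not claim that a profile of finite level attains the supremum in \eqref{eq:free}. We do not know whether Theorem \ref{thm:main}(iii) has an analogue with i.i.d.\ colors for signed tensors of order $v\ge3$.
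\end{remark}

\subsection{Arithmetic Patterns}\label{sec:arith}

Fix a prime $p$ and let $n=p^m$. Let $\psi_1,\dots,\psi_v$ be distinct nonconstant affine forms in $d$ variables with integer coefficients. Assume that any two of their linear parts are either equal or linearly independent over $\mathbb Q$. Let $M_n$ be the law of $(\psi_a(z))_{a\le v}$, listed in uniformly random order, for $z$ uniform in $(\Z/n\Z)^d$, with tuples having a repeated entry discarded. Put $Q_n=n^vM_n$. For symmetric $\phi$,
\[
N_n=n^{-d}\sum_{z:\ \psi_1(z),\dots,\psi_v(z)\text{ distinct}}\phi(X_{\psi_1(z)},\dots,X_{\psi_v(z)}).
\]
Let $\W$ consist of the $p$-adic integers $\Z_p$ with Haar measure, where $\omega\sim_k\omega'$ if they differ only in their $k$ lowest digits, and where $M$ is defined like $M_n$ with $z$ Haar distributed in $\Z_p^d$.

\begin{prop}\label{prop:arith}
As $m\to\infty$, $N_n$ satisfies an LDP with speed $n$ and rate function $J_\W$, and \eqref{eq:free} holds.
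\end{prop}

If two linear parts coincide, as in Example \ref{ex:mixed}, then $\rho_n(\text{singletons})\ge1/v^2-o(1)$. By Proposition \ref{prop:iff}, product measures then give the wrong free energy for some $\phi$.

\subsection{Hypercubes and Sub-hypergraph Counts}\label{sec:cube}

\begin{prop}\label{prop:cube}
Let $Q_n=n^vM_n$, where $M_n$ is one of the following laws.
\begin{itemize}
\item[(i)] $n=2^d$, $v=2$, and $M_n$ is uniform on the directed edges of $\{0,1\}^d$.
\item[(ii)] $n=\binom mr$, and $[n]$ is identified with the $r$-subsets of $[m]$. For a fixed $r$-uniform hypergraph $H$ with $v\ge2$ edges, $M_n$ is the law of the edges, in random order, of a uniformly random copy of $H$ in $[m]$.
\end{itemize}
Then $\{Q_n\}$ is stable, the tower of singletons satisfies \eqref{eq:H}, and $\W_n$ converges along the whole sequence. Hence Theorem \ref{thm:main}(i) and (ii) apply.
\end{prop}

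Part (ii) includes the number of copies of $H$ in a random $r$-uniform hypergraph of fixed density. For $r=2$ that LDP is due to Chatterjee and Varadhan \cite{CV}. For general $r$, see \cite{CDP} for tail estimates through variational problems depending on $m$.

\subsection{Arbitrary Tensors}\label{sec:all}

Each coloring has probability at least $(\min_r\mu_r)^n$. So an LDP with speed $n$ and a good rate function forces $\sup_n\max_x|N_n(x)|<\infty$. When $\phi$ is the indicator of $(1,\dots,1)$, this maximum equals $\|W_{Q_n}\|_{\square^*}$. Bounded cut norm is therefore necessary for such an LDP to hold for all $\phi$. We now assume nothing else, so expanders and spin glass tensors are allowed.

\begin{defn}[Dynamical hypergraphon]
A \emph{dynamical hypergraphon} $\D=(\Omega,T,\lambda,A)$ consists of a compact, totally disconnected metric space, a homeomorphism $T$, a $T$-invariant probability measure $\lambda$, and a bounded symmetric $v$-linear form $A$ on $C(\Omega)$. The \emph{$L$-quotient} of a continuous $f:\Omega\to[q]$ records the law of the window $(f,f\circ T,\dots,f\circ T^{L-1})$ and the numbers $A(\one_{f=r_1},\dots,\one_{f=r_v})$, $r\in[q]^v$. Let $H_L(f)$ be the Shannon entropy of the window. Then $h(T,f):=\lim_LH_L(f)/L=\inf_LH_L(f)/L$ is the Kolmogorov--Sinai entropy of $f$. For $q=c$, put
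\[
G_{\D,\phi}(f):=\sum_{r\in[c]^v}\phi(r)A(\one_{f=r_1},\dots,\one_{f=r_v}).
\]
Let $\D_n$ consist of $[n]$, a uniformly random cyclic permutation $T_n$, the uniform measure, and $A_n$. For deterministic $\D$, we write $\D_n\to\D$ if for all $q,L$ the sets of $L$-quotients converge in probability in Hausdorff distance.
\end{defn}

\begin{thm}\label{thm:all}
Suppose that $\sup_n\|W_{Q_n}\|_{\square^*}<\infty$.
\begin{itemize}
\item[(i)] Every subsequence has a further subsequence along which $\D_n\to\D$ for some $\D$.
\item[(ii)] If $\D_n\to\D$, then for all $c,\mu,\phi$, the form $N_n$ satisfies an LDP with speed $n$ and the good rate function
\[
J_\D(t):=\lim_{\eps\downarrow0}\ \inf\big\{D(f_*\lambda\,|\,\mu)+h(T,f):\ f:\Omega\to[c]\text{ continuous},\ |G_{\D,\phi}(f)-t|<\eps\big\}.
\]
Moreover $Z_n(\beta)\to\sup_f\{\beta G_{\D,\phi}(f)-D(f_*\lambda|\mu)-h(T,f)\}$.
\end{itemize}
\end{thm}

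The existence of some subsequential LDP is automatic, so the content of Theorem \ref{thm:all} is the formula. Its convergence hypothesis is much harder to check than that of Theorem \ref{thm:main}, and we do not check it along a full sequence in examples.

The formula comes from an identity for arbitrary events. For $x\in[c]^n$, let $m(x)$ be the vector of color frequencies, and compute $H_L(x)$ in $\D_n$. Put $I_L(x):=D(m(x)|\mu)+H_L(x)/L$.

\begin{prop}\label{prop:cycle}
There is $C=C(c)$ such that for every $k\ge2$,
\[
\limsup_{n\to\infty}\ \max_{\emptyset\ne E\subseteq[c]^n}\ \E\Big|\min_{x\in E}I_{k^2}(x)+\frac1n\log\mu^{\otimes n}(E)\Big|\le\frac{C\log k}{k}.
\]
\end{prop}

\section{Proofs}

\subsection{Proof of Main Results}

Constants $C$ may change between occurrences. They never depend on $n$ or on the partitions. Products of vectors are coordinatewise. Khintchine's inequality gives, for every matrix $R$,
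\begin{equation}\label{eq:khin}
\sum_i\Big(\sum_jR_{ij}^2\Big)^{1/2}\le\sqrt2\,\|R\|.
\end{equation}
We have $N_n(x)=\sum_r\phi(r)A_n(\one_{x=r_1},\dots,\one_{x=r_v})$. So, with $d$ the Hamming distance, a stable sequence satisfies
\begin{equation}\label{eq:ham}
|N_n(x)-N_n(y)|\le C\kappa_n(\delta)+\frac{C\,d(x,y)}{\delta n}\qquad(\delta>0).
\end{equation}
Indeed, the first term suffices if $d(x,y)\le\delta n$, and the second suffices otherwise.

We need two lemmas, proved in Section \ref{sec:aux}. The first places no restriction on the block sizes. This matters because \eqref{eq:H} gives no relation between $\rho_n(\cB_{n,k})$ and $b_k$.

\begin{lmm}\label{lem:cells}
Let $\{Q_n\}$ be stable and $\rho_n(\cB_n)\to0$. There are $\eps_n\to0$ and partitions of $[c]^n$ into $e^{o(n)}$ cells with the following property. If a law is supported on one cell, and $\nu$ is the product of its marginals on the blocks of $\cB_n$, then $|\E_\nu N_n-N_n(x)|\le\eps_n$ for every $x$ in that cell.
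\end{lmm}

Given a product law $\boldsymbol\mu_n$ and a cell $E$ of positive measure, let $\nu^E$ be the product of the block marginals of $\boldsymbol\mu_n(\cdot\,|E)$. Relative entropy with respect to a product measure is superadditive, so
\begin{equation}\label{eq:super}
D(\nu^E|\boldsymbol\mu_n)\le-\log\boldsymbol\mu_n(E).
\end{equation}

Let $\cK_k\subset\R^2$ be the set of pairs $(G_{\W,\phi}(\nu),\Ent(\nu))$ over profiles of level $k$. Define $\cK_{n,k}$ in the same way for $\W_n$. Thus $\cK_{n,k}$ consists of the pairs $(\E_\nu N_n,D(\nu|\mu^{\otimes n})/n)$ with $\nu$ a product over $\cB_{n,k}$.

\begin{lmm}\label{lem:K}
If $\{Q_n\}$ is stable and $\W_n\to\W$, then $\cK_{n,k}\to\cK_k$ in Hausdorff distance for each $k$.
\end{lmm}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The sets $\cK_{n,k}$ are uniformly bounded and increase with $k$. By Lemma \ref{lem:K}, the same holds for the closures of the $\cK_k$. Hence $\cK_k$ converges to the compact set $\cK:=\overline{\bigcup_k\cK_k}$. We have $J_\W(t)=\min\{s:(t,s)\in\cK\}$, with $\min\emptyset=\infty$, so $J_\W$ has compact level sets.

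(i) Choose $k_n\to\infty$ so slowly that $b_{k_n}=o(n)$ and $\cK_{n,k_n}\to\cK$. Put $\cB_n=\cB_{n,k_n}$. Coarsening a partition does not increase $\rho_n$, so \eqref{eq:H} gives $\rho_n(\cB_n)\to0$.

Let $F\subseteq\R$ be closed. Sum \eqref{eq:super} over the cells of Lemma \ref{lem:cells} that meet $\{N_n\in F\}$. This gives
\[
\frac1n\log\P(N_n\in F)\le o(1)-\inf\{s:(t,s)\in\cK_{n,k_n},\ \operatorname{dist}(t,F)\le\eps_n\}.
\]
Every limit point of such pairs lies in $\cK\cap(F\times\R)$. The upper bound follows.

For the lower bound, fix $(t,s)\in\cK$. Choose products $\nu_n$ over $\cB_n$ with $\E_{\nu_n}N_n\to t$ and $D(\nu_n|\mu^{\otimes n})/n\to s$. By \eqref{eq:ham}, $N_n$ is uniformly within $C\kappa_n(\delta)$ of
\[
x\mapsto\min_y\{N_n(y)+Cd(x,y)/(\delta n)\}.
\]
This function is $C/(\delta n)$-Lipschitz. By the Efron--Stein inequality for the blocks, its variance under $\nu_n$ is at most $Cb_{k_n}/(\delta^2n)=o(1)$. Since $\delta$ is arbitrary, $N_n\to t$ in $\nu_n$-probability. Let $U\ni t$ be open and $E=\{N_n\in U\}$. The entropy inequality now gives
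\[
\frac1n\log\mu^{\otimes n}(E)\ge-\frac{D(\nu_n|\mu^{\otimes n})+\log2}{n\,\nu_n(E)}\longrightarrow-s.
\]

(ii) The $N_n$ are uniformly bounded. By Varadhan's lemma, $Z_n(\beta)\to\max_{(t,s)\in\cK}(\beta t-s)$, which is the right side of \eqref{eq:free}.

(iii) If \eqref{eq:H} fails, there is $\eps>0$ with $\limsup_n\rho_n(\cB_{n,k})>\eps$ for all $k$. Choose $n_1<n_2<\cdots$ with $\rho_{n_k}(\cB_{n_k,k})>\eps$ and $\cK_{n_k,k}\to\cK$. Then \eqref{eq:free} says that condition (c) of Proposition \ref{prop:iff} holds for these partitions. But condition (a) fails, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:iff}]
Assume (a). By Lemma \ref{lem:cells} and \eqref{eq:super},
\[
\E_{\boldsymbol\mu_n}e^{nN_n}\le\sum_E\exp\{n\E_{\nu^E}N_n+n\eps_n-D(\nu^E|\boldsymbol\mu_n)\},
\]
where the sum has $e^{o(n)}$ terms. This proves (b), and hence (c).

Now suppose (a) fails. Pass to a subsequence on which $\rho_n(\cB_n)\ge\eps>0$. By convexity in each $g_a$, the supremum defining $\rho_n$ is attained at sign vectors $g_3,\dots,g_v$. Fix $\beta\ne0$ and set
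\[
R_{ij}:=2\beta n\,A_n(e_i,e_j,g_3,\dots,g_v).
\]
Use colors $(s,u_3,\dots,u_v)\in\{-1,1\}^{v-1}$, where at site $i$ the spin $s$ is uniform and $u_a=g_a(i)$. Let $\phi$ be $\beta$ times the product of the spins of its first two arguments and of the coordinate $u_a$ of its $a$-th argument, $a\ge3$. Then $nN_n=\frac12s^\top Rs$. If $Q_n\ge0$ or $v=2$, we can take every $g_a=\one$, and this is the model in (c). It remains to show that $\liminf\Delta_n>0$ for this Ising model.

\smallskip\noindent\textbf{Step 1: A formula for $\Delta_n$.}
Write $R=R^{\rm in}+R^{\rm out}$, where $R^{\rm in}$ keeps the entries with $i\sim j$. Let $\nu$ attain the maximum in $\Delta_n$, and put $m=\E_\nu s$. Optimizing over one block with the others fixed shows that
\[
\nu(s)\propto\exp\big(\tfrac12s^\top R^{\rm in}s+s^\top R^{\rm out}m\big).
\]
Put $F(s)=\frac12(s-m)^\top R^{\rm out}(s-m)$. Then $\E_\nu F=0$, and the Gibbs measure is proportional to $e^F\nu$. Also, $n\Delta_n$ is the relative entropy of $\nu$ with respect to the Gibbs measure. Taylor's formula therefore gives
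\begin{equation}\label{eq:gap}
n\Delta_n=\log\E_\nu e^F=\int_0^1(1-t)\Var_{P_t}(F)\,dt,\qquad P_t\propto e^{tF}\nu.
\end{equation}
Here $P_t$ is the Ising model with matrix $R_t=(1-t)R^{\rm in}+tR$ and field $h_t=(1-t)R^{\rm out}m$. Choose $K$ with $\|R\|\le Kn$ for all $n$. The matrix $R^{\rm in}$ is the average of $(\chi_i\chi_jR_{ij})$ over sign vectors $\chi$ that are constant on blocks. Hence $\|R_t\|\le Kn$ and $\|h_t\|_1\le2Kn$.

\smallskip\noindent\textbf{Step 2: Decoupling the spins.}
Fix $\delta>0$ with $2\sqrt2\,\kappa_n(3\delta)\le\eps/2$ for large $n$. By Grothendieck's factorization theorem (see \cite[Section 2]{Pisier}), there are probability vectors $p,p'$ such that
\[
|x^\top R_ty|\le2Kn\Big(\sum_ip_ix_i^2\Big)^{1/2}\Big(\sum_jp'_jy_j^2\Big)^{1/2}\qquad(x,y\in\R^n).
\]
Let $S=\{i:p_i,p_i'\le1/(\delta n)\}$. Then $|S^c|\le2\delta n$, and the restriction of $R_t$ to $S\times S$ has operator norm at most $2K/\delta$. Put $L=2K/\delta+1$. Let $\Sigma$ be this restriction plus $L$ times the identity, so that $\Sigma$ is positive definite.

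We apply the Hubbard--Stratonovich transformation, as in \cite{BB}. Take $s\sim P_t$ and an independent $\zeta\sim N(0,\Sigma)$, and put $y=\Sigma s_S+\zeta$. In the joint density of $(s,y)$, the terms quadratic in $s_S$ cancel. So, given $y$ and $s_{S^c}$, the spins in $S$ are independent, with fields
\[
\theta_i=y_i+\sum_{j\notin S}(R_t)_{ij}s_j+h_{t,i}=(R_ts)_i+Ls_i+\zeta_i+h_{t,i}.
\]
Thus $\E\sum_{i\in S}|\theta_i|\le K'n$, where $K'=3K+L+\sqrt L$. By Markov's inequality, with probability at least $1/2$ the set $S'=\{i\in S:|\theta_i|\le2K'/\delta\}$ omits at most $3\delta n$ elements of $[n]$.

\smallskip\noindent\textbf{Step 3: The variance.}
On this event, apply \eqref{eq:khin} to the rows of $R$ outside $S'$, and then to its columns outside $S'$. We get
\[
\sum_{i\in S'}\Big(\sum_{j\in S'}(R^{\rm out}_{ij})^2\Big)^{1/2}\ge2|\beta|n\big(\eps-2\sqrt2\,\kappa_n(3\delta)\big)\ge|\beta|\eps n.
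\]
By Cauchy--Schwarz, $\sum_{i,j\in S'}(R^{\rm out}_{ij})^2\ge\beta^2\eps^2n$. Expand $F$ in the conditionally centered spins. Distinct multilinear monomials are conditionally orthogonal, so
\[
\Var_{P_t}(F)\ge\E\sum_{i,j\in S,\ i<j}(R^{\rm out}_{ij})^2\sech^2\theta_i\,\sech^2\theta_j\ge\tfrac14\beta^2\eps^2\sech^4(2K'/\delta)\,n.
\]
This bound is uniform in $t$, and \eqref{eq:gap} completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:scope}]
(i) Let $W^L$ be $W$ truncated at $\pm L$. Let $A_n^L$ be the form whose coefficients are the integrals of $W^L$ over the $n^v$ grid cubes. By \eqref{eq:norms}, $\limsup_n\|A_n-A_n^L\|\le\|W-W^L\|_1$. As functions of the form, $\kappa_n(\delta)$ and $\rho_n(\text{singletons})$ are seminorms. Both are at most $\sqrt2\|\cdot\|$, by \eqref{eq:khin}. For $A_n^L$ they are at most $L\delta$ and $L/\sqrt n$, respectively. Since $L$ is arbitrary, stability and \eqref{eq:H} follow.

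A labeling of $[n]$ defines a step labeling of $[0,1]$. By \eqref{eq:norms}, their quotients differ by $O(\|W_{Q_n}-W\|_{\square^*})$. Every labeling of $[0,1]$ is a limit in measure of step labelings, and $W\in L^1$. As the sets of quotients are totally bounded, $\W_n\to\W$.

The profiles of $\W$ are the functions $f$ in \eqref{eq:old}. They form a weak$^*$ compact set on which $\Ent$ is lower semicontinuous. The functional $G_{\W,\phi}$ is weak$^*$ continuous, as one sees by approximating $W$ in $L^1$ by step functions. So $J_\W=J_W$ and the supremum is attained.

(ii) Clearly \eqref{eq:H} implies hyperfiniteness. Conversely, choose increasing $b_j$ and $n_j$, and for $n\ge n_j$ choose partitions $\mathcal P_{n,j}$ with blocks of size at most $b_j$ and $\rho_n(\mathcal P_{n,j})\le2^{-j}$. For $n\ge n_1$, let $j(n)=\max\{j:n_j\le n\}$. Let $\cB_{n,k}$ be the common refinement of the $\mathcal P_{n,j}$ with $\min(k,j(n))\le j\le j(n)$. Use singletons for $n<n_1$. This is a tower. Since $\rho_n$ is subadditive under common refinement, $\limsup_n\rho_n(\cB_{n,k})\le2^{1-k}$.

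(iii) We adapt the construction of graphings in \cite{HLS}. Pass to a subsequence along which each $\cS_{k,q}(\W_n)$ converges to a compact set $\cS_{k,q}$. Choose countably many sequences of labelings $\sigma_{n,j}:[n]\to[q_j]$, $j\ge1$, that include the following.
\begin{itemize}
\item[(1)] For each $k,q$ and each point in a countable dense subset of $\cS_{k,q}$, a sequence whose quotients converge to that point.
\item[(2)] For each $k$, a sequence that is injective on every block of $\cB_{n,k}$.
\item[(3)] For each $k$ and $\ell$, a sequence with values in $[\ell]$ that is constant on the blocks of $\cB_{n,k}$, such that the tuples with two equally labeled entries in different blocks have $|M_n|$-mass at most $C/\ell$.
\end{itemize}
For (3), label the blocks independently at random and use the $L^1$ bound.

Let the free group $\Gamma$ on $\gamma_1,\gamma_2,\dots$ act on $[n]$ so that the cycles of $\gamma_k$ are the blocks of $\cB_{n,k}$. The map $\iota_n(i)=(\sigma_{n,j}(\gamma i))_{j,\gamma}$ into $(\prod_j[q_j])^\Gamma$ is equivariant for the shift action. Let $\Omega$ be the closure of the union of the images. Each chosen sequence corresponds to a coordinate of $\Omega$, which is a continuous labeling. Along a further subsequence, the images of the uniform measure, of $M_n$ and of $|M_n|$ converge weakly to measures $\lambda$, $M$ and $\overline M\ge|M|$.

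Let the classes of $\sim_k$ be the orbits of $\gamma_k$. The size bounds and the nesting are closed conditions, so they hold on $\Omega$. For the same reason, the labeling (2) is injective on classes and the labelings (3) are constant on classes. By (2), the class size is locally constant, and $\iota_n$ maps each block bijectively onto a class. Hence the types of a continuous labeling $\sigma$ are continuous, and they pull back to the types of $\sigma\circ\iota_n$.

The tuples in $\Omega^v$ that have two inequivalent entries with equal label (3) form an open set. Its $\overline M$-mass is thus at most $C/\ell$. So, both on $\Omega$ and on $[n]$, outside a set of mass $C/\ell$ the pattern is determined by equality of the continuous labels (3). Letting $\ell\to\infty$ shows that the quotient of $\sigma\circ\iota_n$ converges to that of $\sigma$. Likewise, the tuples having two entries that agree in both (2) and (3) form a clopen set of mass at most $C/\ell$. So $M$ is carried by tuples with distinct entries.

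The quotients of continuous labelings therefore lie in $\cS_{k,q}$, and they are dense there by (1). Finally, let $\overline M_1$ be the marginal of $\overline M$. A Borel labeling agrees with a continuous one outside a set of arbitrarily small measure for $\sum_{0\le j<b_k}(\gamma_k^j)_*(\lambda+\overline M_1)$. So its quotient also lies in $\cS_{k,q}$.
\end{proof}

\subsection{Proofs for Sections \ref{sec:arith} and \ref{sec:cube}}

\begin{proof}[Proof of Proposition \ref{prop:arith}]
For $k\le m$, let the blocks of $\cB_{n,k}$ be the intervals $\{jp^k,\dots,(j+1)p^k-1\}$. For $k>m$, use a single block. By the Smith normal form, $\P(\psi_a(z)=i)\le C/n$. Hence $\kappa_n(\delta)\le C\delta$. If $\psi_a,\psi_b$ have independent linear parts, then likewise $\P(\psi_a(z)=i,\psi_b(z)=j)\le C/n^2$. Otherwise $\psi_a-\psi_b$ is a fixed nonzero integer, and the two values lie in different blocks with probability at most $Cp^{-k}$. Therefore
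\[
\rho_n(\cB_{n,k})\le C(n^{-1/2}+p^{-k}),
\]
which gives \eqref{eq:H}.

Fix $k$ and let $m\ge k$. Reduction modulo $p^m$ maps each class in $\Z_p$ bijectively onto a block, so pulling back a labeling preserves types. By the two cases above, reduction changes the pattern or creates a repeated entry with $M$-probability $o(1)$. So the quotient of a labeling and that of its pullback differ by $o(1)$, uniformly in the labeling.

Conversely, a Borel labeling of $\Z_p$ is a limit in Haar measure of labelings that depend on finitely many digits. The marginals of $M$ have bounded density, so the quotients converge too. Thus $\W_n\to\W$, and Theorem \ref{thm:main} applies.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:cube}]
In both cases $M_n$ has uniform marginals, so $\kappa_n(\delta)\le\delta$. Given the first entry of a tuple, the second has point probabilities at most $1/d$ in (i), and $O(1/m)$ in (ii). Hence $\rho_n(\text{singletons})$ is at most $d^{-1/2}$ and $O(m^{-1/2})$, respectively.

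In (i), split $d'\ge d$ coordinates into $d$ nearly equal groups, and map $\{0,1\}^{d'}$ to $\{0,1\}^d$ by taking the parity of each group. Pulling back a labeling changes its quotient by $O(d/d')$.

In (ii), take a map $[m']\to[m]$ with nearly equal fibers. Give an $r$-set the label of its image if that image has $r$ elements, and an arbitrary label otherwise. This changes the quotient by $O(1/m)+o(1)$ as $m'\to\infty$.

In either case, every subsequential limit of quotients is thus a limit of quotients along the whole sequence. So the sets $\cS_{k,q}(\W_n)$ converge. Proposition \ref{prop:scope}(iii) supplies a block hypergraphon that represents their limits.
\end{proof}

\subsection{Proofs for Section \ref{sec:all}}

For a word $y$, let $\cT(y)$ be the set of its rearrangements. The following lemma, proved in Section \ref{sec:aux}, bounds a sum over words by a randomized maximum. Related uses of random optimization for counting and sampling appear in \cite{BS,HJ,LEG}. The blockwise iteration below is modeled on \cite{HJ}.

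\begin{lmm}\label{lem:code}
For each $k\ge2$ there is $\ell:[c]^k\to[0,\infty)$ with $\sum_ye^{-\ell(y)}\le1$ such that, for every $F:[c]^k\to[-\infty,\infty)$ and a uniform permutation $\xi$ of $[k]$,
\[
\E\max_y\{F(y)-\ell(y\circ\xi)\}\ge\log\sum_y\frac{e^{F(y)}}{|\cT(y)|}-C\log k,
\]
where $C$ depends only on $c$.
\end{lmm}

\begin{proof}[Proof of Proposition \ref{prop:cycle}]
Put $L=k^2$. Generate $T_n$ from a uniform permutation $\xi$ by $T_n\xi(i)=\xi(i+1)$, with indices modulo $n$. Then $H_L(x)$ is the entropy of a uniformly chosen cyclic window of length $L$ in the word $x\circ\xi$. Let
\[
V:=\min_{x\in E}I_L(x)+\frac1n\log\mu^{\otimes n}(E).
\]
All error terms below are uniform in $E$.

\smallskip\noindent\textbf{Step 1: The negative part of $V$.}
At most $e^{nh+o(n)}$ words have window entropy at most $Lh$, uniformly in $h$. Indeed, up to $o(1)$, the window law is the average over $L$ offsets of the empirical laws of consecutive disjoint subwords of length $L$. By concavity, one of these laws has entropy at most $Lh+o(1)$, and the method of types gives the count.

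The word $x\circ\xi$ is uniform on $\cT(x)$, and $|\cT(x)|\,\mu^{\otimes n}(x)=e^{-nD(m(x)|\mu)+o(n)}$. Hence
\[
\P(I_L(x)\le s)\le\mu^{\otimes n}(x)e^{ns+o(n)}.
\]
Summing over $x\in E$ gives $\P(V\le-t)\le e^{-nt+o(n)}$. So $\E\max(-V,0)=o(1)$.

\smallskip\noindent\textbf{Step 2: The mean of $V$.}
Let $u=\lfloor n/k\rfloor$, and cut the first $uk$ positions into $u$ segments of length $k$. Write $\xi=\xi_0\circ(\xi_1\times\dots\times\xi_u)$, where $\xi_0$ permutes $[n]$, $\xi_j$ permutes the $j$-th segment, and all are independent and uniform. Condition on $\xi_0$. Choose $E'\subseteq E\circ\xi_0$ whose words share their color frequencies $m$ and their last $n-uk$ letters, with $\mu^{\otimes n}(E')\ge e^{-o(n)}\mu^{\otimes n}(E)$.

Write $y^1,\dots,y^u$ for the segments of $y$. Lemma \ref{lem:code} extends to
\[
\E\max_{y^1,\dots,y^u}\Big\{F(y)-\sum_j\ell(y^j\circ\xi_j)\Big\}\ge\log\sum_{y^1,\dots,y^u}\frac{e^{F(y)}}{\prod_j|\cT(y^j)|}-Cu\log k.
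\]
To see this, move the expectation over $\xi_2,\dots,\xi_u$ inside the maximum over $y^1$, which can only decrease the left side. Then use induction on $u$, and apply the lemma to $y^1$.

Take $F=0$ on $E'$ and $F=-\infty$ elsewhere. For $y\in E'$ we have
\[
\prod_j|\cT(y^j)|\le|\cT(y)|\le e^{-nD(m|\mu)}/\mu^{\otimes n}(y).
\]
We conclude that
\begin{equation}\label{eq:length}
D(m|\mu)+\frac1n\E\min_{y\in E'}\sum_j\ell(y^j\circ\xi_j)\le-\frac1n\log\mu^{\otimes n}(E)+\frac{C\log k}k+o(1).
\end{equation}

Now let $w$ be any word. Since $\sum e^{-\ell}\le1$, the empirical law of its segments has entropy at most $u^{-1}\sum_j\ell(w^j)$. With probability $1-o(1)$, a random window lies in the first $uk$ positions. It is then determined by its offset modulo $k$, its first $k-1$ complete segments, and $k$ further letters. Each of these segments has the empirical law, up to $o(1)$. So the window entropy of $w$, divided by $L$, is at most
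\[
\frac{\log k+k\log c}{k^2}+\frac1n\sum_j\ell(w^j)+o(1).
\]
With \eqref{eq:length}, this gives $\E V\le C(\log k)/k+o(1)$. Step 1 then gives the same bound for $\E|V|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}]
(i) For fixed $q,L$, the quotients of $\D_n$ lie in a fixed compact set. A transposition in $\xi$ changes the distance from a given point to the set of quotients by $O(L/n)$. Exposing $\xi(1),\xi(2),\dots$ in turn gives a martingale with increments $O(L/n)$, so this distance has variance $O(L^2/n)$. Pass to a subsequence along which its mean converges for all $q,L$ and all rational points. Distance functions are $1$-Lipschitz. Hence the sets of quotients converge in probability to deterministic compact sets $\mathcal Q_{q,L}$.

Choose deterministic cycles $T_n^\circ$ along which all these convergences hold. Choose countably many sequences $\sigma_{n,j}:[n]\to[q_j]$ whose quotients converge to the points of countable dense subsets of the $\mathcal Q_{q,L}$. Let $T$ be the shift on $\Omega=(\prod_j[q_j])^\Z$, and put $\iota_n(i)=(\sigma_{n,j}((T_n^\circ)^ti))_{j,t}$. Along a further subsequence, the image of the uniform measure converges to a $T$-invariant measure $\lambda$. Since $\sup_n\|A_n\|<\infty$, we may also assume that
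\[
A(g_1,\dots,g_v):=\lim_nA_n(g_1\circ\iota_n,\dots,g_v\circ\iota_n)
\]
exists for all $g_a\in C(\Omega)$. The quotient of a continuous $f$ is the limit of those of $f\circ\iota_n$, so it lies in $\mathcal Q_{q,L}$. The coordinate maps give a dense subset. Thus $\D_n\to(\Omega,T,\lambda,A)$.

(ii) Put $I_L(f)=D(f_*\lambda|\mu)+H_L(f)/L$, and $I(f)=\inf_LI_L(f)=\lim_LI_L(f)$. Let $\mathcal L$ be the closure of $\{(G_{\D,\phi}(f),I(f))\}$. It is compact, and $J_\D(t)=\min\{s:(t,s)\in\mathcal L\}$.

The pair $(G_{\D,\phi},I_L)$ is a continuous function of the $L$-quotient. Fix $k\ge2$ and $L=k^2$. With probability tending to one, the sets $\{(N_n(x),I_L(x))\}$ and $\{(G_{\D,\phi}(f),I_L(f))\}$ are therefore within distance $1/k$ of each other. Combine this with Proposition \ref{prop:cycle} and Markov's inequality. For all large $n$ and each nonempty $E$, some value of $T_n$ satisfies both this distance bound and
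\begin{equation}\label{eq:both}
\Big|\min_{x\in E}I_L(x)+\frac1n\log\mu^{\otimes n}(E)\Big|\le\frac{C\log k}k.
\end{equation}

Let $U$ be open with $G_{\D,\phi}(f)\in U$. For large $k$ and then large $n$, the event $E=\{N_n\in U\}$ is nonempty, and
\[
-\frac1n\log\P(N_n\in U)\le I_L(f)+\frac{C\log k}k.
\]
Letting $n\to\infty$ and then $k\to\infty$ gives the lower bound.

Let $F$ be closed, with $a:=\liminf_n-\frac1n\log\P(N_n\in F)<\infty$. Apply \eqref{eq:both} to $E=\{N_n\in F\}$ for a suitable large $n$. We obtain $f_k$ with $\operatorname{dist}(G_{\D,\phi}(f_k),F)\le1/k$ and $I(f_k)\le I_L(f_k)\le a+C(\log k)/k$. A limit point in $\mathcal L$ shows that $\inf_FJ_\D\le a$. This is the upper bound. Varadhan's lemma gives the free energy.
\end{proof}

\subsection{Proofs for the Auxiliary Results}\label{sec:aux}

Lemma \ref{lem:cells} follows the strategy of covering gradients \cite{CD,Austin}, with Rademacher averages as the measure of complexity \cite{Eldan,Augeri}. To remove the dependence on block sizes, we apply the following form of Maurey's sampling argument twice. Below, $\chi$ is uniform on $\{-1,1\}^n$.

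\begin{lmm}\label{lem:sample}
Let $\Psi$ be an $r$-linear map from $(\R^n)^r$ to a normed space. Suppose that
\[
\E\|\Psi(z_1,\dots,\chi z_a,\dots,z_r)\|\le w\qquad\text{for all }a\le r\text{ and }z_1,\dots,z_r\in[-1,1]^n.
\]
Then for $0<\delta\le1/3$, the set $\{-1,0,1\}^{rn}$ can be split into at most $(2/\delta)^{3\delta rn}$ cells whose images have diameter at most $6rw\delta^{-r}$. In particular, if $r$ is fixed and $w=o(1)$, there are $e^{o(n)}$ cells with images of diameter $o(1)$.
\end{lmm}

\begin{proof}
Fix $x\in\{-1,0,1\}^{rn}$. Let $\eta_1,\dots,\eta_r\in\{0,1\}^n$ have independent Bernoulli$(\delta)$ entries, and put $\tilde x=(\eta_ax_a)_{a\le r}$. Then
\[
\Psi(\tilde x)-\delta^r\Psi(x)=\sum_{a=1}^r\Psi\big(\tilde x_1,\dots,\tilde x_{a-1},(\eta_a-\delta)x_a,\delta x_{a+1},\dots,\delta x_r\big).
\]
Let $\eta_a'$ be an independent copy of $\eta_a$. By Jensen's inequality, replacing $\eta_a-\delta$ by $\eta_a-\eta_a'$ does not decrease the expected norm of the $a$-th term. This difference has the same law as $\chi(\eta_a-\eta_a')$. So each term has expected norm at most $w$.

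By Markov's inequality, some realization $\tilde x$ has at most $3\delta rn$ nonzero entries and satisfies $\|\Psi(\tilde x)-\delta^r\Psi(x)\|\le3rw$. Choose one such realization for each $x$, and take the fibers of $x\mapsto\tilde x$ as cells. Their number is at most $\sum_{j\le3\delta rn}\binom{rn}j2^j\le(2/\delta)^{3\delta rn}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:cells}]
For a partition $\pi$ of $[v]$, let $A^\pi$ be the part of $A_n$ carried by tuples whose pattern with respect to $\cB_n$ is $\pi$. Then $A_n=\sum_\pi A^\pi$.

We have $\one_{i\sim j}=\E\chi'_i\chi'_j$, where $\chi'$ is a uniform sign vector constant on blocks. The indicator of a pattern is a product of $\binom v2$ factors, each equal to $\one_{i_a\sim i_b}$ or $1-\one_{i_a\sim i_b}$. It is therefore a linear combination of functions $\prod_a\chi^{(a)}(i_a)$, with sign vectors $\chi^{(a)}$, whose coefficients have total absolute value at most $2^{\binom v2}$. This has three consequences.
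\begin{itemize}
\item $\|A^\pi\|\le C$.
\item $|A^\pi|\le C\kappa_n(\delta)$ on arguments in $[-1,1]^n$, if one of them has at most $\delta n$ nonzero entries.
\item Let $a,b$ lie in different parts of $\pi$. Let $R$ be the matrix obtained from $A^\pi$ by fixing all other arguments in $[-1,1]^n$, with rows indexed by argument $a$. Since $A^\pi$ vanishes when $i_a\sim i_b$,
\begin{equation}\label{eq:slice}
\sum_i\Big(\sum_jR_{ij}^2\Big)^{1/2}\le C\rho_n(\cB_n).
\end{equation}
\end{itemize}
Fix $\pi$ and a part $P\in\pi$.

\smallskip\noindent\textbf{Step 1: Covering the gradients in one argument.}
Fix $a\in P$, and fix $z_b\in[-1,1]^n$ for $b\in P$. For $y=(y_b)_{b\notin P}$, define $u(y)\in\R^n$ as follows: $u(y)_i$ is the value of $A^\pi$ with $e_i$ in argument $a$, with $z_b$ in the other arguments in $P$, and with $y_b$ in the arguments outside $P$. The map $y\mapsto u(y)$ is multilinear. By \eqref{eq:slice} and Cauchy--Schwarz, it satisfies the hypothesis of Lemma \ref{lem:sample} for the $\ell^1$ norm, with $w=C\rho_n(\cB_n)$. So the set $\mathcal U=\{u(y):y_b\in\{-1,1\}^n\}$ contains an $o(1)$-net in $\ell^1$ of size $e^{o(n)}$, uniformly in $z$. If $P=[v]$, then $\mathcal U$ is a single point and this is trivial.

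\smallskip\noindent\textbf{Step 2: A Rademacher bound.}
Each $u\in\mathcal U$ has $\|u\|_1\le C$. Its coordinates exceeding $C/(\delta n)$ in absolute value number at most $\delta n$, so their $\ell^1$ mass is at most $C\kappa_n(\delta)$. The other coordinates have $\ell^2$ norm at most $C/\sqrt{\delta n}$. The sub-Gaussian maximal inequality over the net gives
\[
\E\max_{u\in\mathcal U}|\langle\chi z_a,u\rangle|\le o(1)+C\kappa_n(\delta)+C\sqrt{\frac{o(n)}{\delta n}}.
\]
By stability, the left side tends to $0$, uniformly in $z$ and $a\in P$.

\smallskip\noindent\textbf{Step 3: The cells.}
Let $\Psi_{\pi,P}$ send $(z_b)_{b\in P}$ to the form obtained by inserting these vectors in $A^\pi$. Equip its range with the norm $\|\cdot\|$, which is the absolute value if $P=[v]$. This norm is attained at sign vectors. So Step 2 says that $\Psi_{\pi,P}$ satisfies the hypothesis of Lemma \ref{lem:sample} with $w=o(1)$.

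Hence, for each $r\in[c]^v$, we can split $[c]^n$ into $e^{o(n)}$ cells, on each of which $x\mapsto\Psi_{\pi,P}((\one_{x=r_b})_{b\in P})$ varies by $o(1)$. Take the common refinement over the finitely many triples $(\pi,P,r)$.

Let $x$ and $x^P$, $P\in\pi$, lie in one cell, and let $P(a)$ be the part containing $a$. Replacing one part at a time gives
\[
\big|A^\pi(\one_{x^{P(1)}=r_1},\dots,\one_{x^{P(v)}=r_v})-A^\pi(\one_{x=r_1},\dots,\one_{x=r_v})\big|=o(1).
\]
Now let the $x^P$ be independent samples from the given law on the cell. For a tuple $(i_1,\dots,i_v)$ of pattern $\pi$, the colors $(x^{P(a)}_{i_a})_{a\le v}$ have the same law as the colors at $i_1,\dots,i_v$ under $\nu$. Take expectations, multiply by $\phi(r)$, and sum over $r$ and $\pi$. This gives $|\E_\nu N_n-N_n(x)|=o(1)$, uniformly over the cells and the laws.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:K}]
Fix $k$ and $\eps>0$. Let $b$ bound the class sizes at level $k$ in $\W$ and in all $\W_n$. For each $m\le b$, choose a finite set $\mathcal N_m$ of laws on $[c]^m$ that approximates every law within $\eps$, both in total variation and in the value of $D(\cdot|\mu^{\otimes m})$.

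Use as labels the triples $(m,\gamma,a)$ with $\gamma\in\mathcal N_m$ and $a\in[m]$. A labeling $\sigma$ defines a profile $\nu^\sigma$ as follows. A class whose labels are $(m,\gamma,1),\dots,(m,\gamma,m)$, once each, receives the law $\gamma$ in this order. Every other class $B$ receives $\mu^{\otimes B}$. For a tuple of distinct points, the types and the pattern determine the joint law of the colors. So the pair $(G,\Ent)$ of $\nu^\sigma$ is a linear function of the quotient of $\sigma$, and this function is the same for $\W$ and for all $\W_n$. The sets of these pairs therefore converge in Hausdorff distance.

Every profile of level $k$ is approximated class by class, within $\eps$, by some $\nu^\sigma$. This changes $\Ent$ by at most $\eps$. On $\W$, it changes $G$ by at most $2v\eps\|\phi\|_\infty|M|(\Omega^v)$. On $\W_n$, the two laws can be coupled with expected Hamming distance at most $\eps n$. By \eqref{eq:ham}, $G$ then changes by at most $C\kappa_n(\sqrt\eps)+C\sqrt\eps$. Let $n\to\infty$ and then $\eps\downarrow0$.
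\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:code}]
Put $K=(k+1)^{c^2}$.

\smallskip\noindent\textbf{Step 1: Hitting sets.}
Fix a rearrangement class $\cT\subseteq[c]^k$ and an integer $j$ with $1\le2^j\le|\cT|$. We construct $\cC_{\cT,j}\subseteq\cT$ with $|\cC_{\cT,j}|\le18kK2^{-j}|\cT|$ such that
\begin{equation}\label{eq:hit}
\P\big((S\circ\xi)\cap\cC_{\cT,j}=\emptyset\big)\le1/k\qquad\text{for all }S\subseteq\cT\text{ with }|S|\ge2^j.
\end{equation}
Let $p=6kK2^{-j}$. If $p\ge1$, take $\cC_{\cT,j}=\cT$. Otherwise, let $\cC$ contain each word of $\cT$ independently with probability $p$. Put $\zeta=\one_\cC-p$ and
\[
\Lambda:=\frac1{|\cT|}\sum_O\Big|\sum_{(y,y')\in O}\zeta(y)\zeta(y')\Big|,
\]
where $O$ runs over the orbits of the symmetric group on $\cT^2$. An orbit is determined by the joint color frequencies, so there are at most $K$ orbits. For the diagonal orbit, the inner sum is nonnegative and has mean at most $p|\cT|$. For any other orbit, its second moment is at most $2|O|p^2\le2p^2|\cT|^2$. Hence $\E\Lambda\le2pK$. We can therefore fix $\cC=\cC_{\cT,j}$ with $|\cC|\le3p|\cT|$ and $\Lambda\le6pK$.

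By transitivity on $\cT$, we have $|O\cap S^2|\le|S||O|/|\cT|$. Averaging now over $\xi$ alone,
\[
\E\Big(\sum_{y\in S}\zeta(y\circ\xi)\Big)^2=\sum_O\frac{|O\cap S^2|}{|O|}\sum_{(y,y')\in O}\zeta(y)\zeta(y')\le|S|\Lambda.
\]
If $S\circ\xi$ misses $\cC$, the sum on the left equals $-p|S|$. This has probability at most $6K/(p|S|)\le1/k$, which proves \eqref{eq:hit}.

\smallskip\noindent\textbf{Step 2: The function $\ell$.}
Let $K'\le(k+1)^c(1+k\log_2c)$ be the number of pairs $(\cT,j)$. Define
\[
\ell(y):=\log K'+\min\{\log|\cC_{\cT,j}|:\ y\in\cC_{\cT,j}\}.
\]
Since $\cC_{\cT,0}=\cT$, we have $\ell\le\log K'+k\log c$. Also $\sum_ye^{-\ell(y)}\le1$. For a nonempty $S\subseteq\cT$, apply \eqref{eq:hit} with $2^j\le|S|<2^{j+1}$. This gives
\begin{equation}\label{eq:minl}
\E\min_{y\in S}\ell(y\circ\xi)\le\log K'+\log\frac{36kK|\cT|}{|S|}+\log c\le\log\frac{|\cT|}{|S|}+C\log k.
\end{equation}

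Given $F$, choose $\cT$ maximizing $|\cT|^{-1}\sum_{y\in\cT}e^{F(y)}$ among the at most $(k+1)^c$ classes. List its words as $y_1,y_2,\dots$ in decreasing order of $F$, and choose $i$ maximizing $ie^{F(y_i)}$. Then
\[
\sum_{y\in\cT}e^{F(y)}\le(1+k\log c)\,ie^{F(y_i)}.
\]
Restrict the maximum in the lemma to $S=\{y_1,\dots,y_i\}$, on which $F\ge F(y_i)$, and apply \eqref{eq:minl}.
\end{proof}

\end{document}
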